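\documentclass{article}

\usepackage{mathptmx}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Xf}{\mathfrak{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Qb}{\mathcal{Q}_{\textup{b}}}
\newcommand{\Cb}{\mathcal{C}_{\textup{b}}}
\newcommand{\1}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{An Elementary Derivation of Expected Utility\\
and Dual Utility Representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that a total preorder on a convex set has an affine
numerical representation whenever it satisfies the independence and Archimedean
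axioms. The utility is defined on the whole prospect space by one formula, and
completeness of the preorder forces this formula to be linear. The integral
representations of the expected utility and dual utility theories then follow
by discretization. No separation theorem and no description of a dual space is
used.

\medskip\noindent
\emph{AMS}: Primary: 91B16. Secondary: 52A05.
\end{abstract}

\section{Introduction}

The expected utility model of von Neumann and Morgenstern \cite{vNM} and the
dual model of Quiggin \cite{Quiggin} and Yaari \cite{Yaari} rest on one fact:
preferences that respect mixtures and are Archimedean can be measured by an
affine functional. In the first model one mixes distributions; in the second,
quantile functions.

Dentcheva and Ruszczy\'nski \cite{DR} treat the two models in parallel. They
obtain the affine functional by separating a cone from the origin
\cite[Thms.~3.4 and 4.3]{DR}. They then extend it continuously to a space of
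signed measures or of bounded functions, where duality theorems identify it as
an integral \cite[Thms.~3.5, 3.6, 4.5--4.7, and 4.10]{DR}. The older method
\cite{HM,Jensen,Fishburn,FS} matches each prospect in a preference interval
with an equivalent mixture of the endpoints, and afterwards reconciles the
scales of different intervals.

Our aim is to prove all the theorems of \cite{DR} just listed, without either
of these constructions. We use the Archimedean axiom only to show that the cone
of strict improvements meets every line parallel to one of its elements. This
allows us to measure any change of prospect in units of one fixed improvement.
The measurement is superadditive because the cone is convex, and additive
because the preorder is complete. The only analytic tool in this argument is
the supremum of a set of real numbers. The integral representations require, in
addition, dominated convergence and Riemann sums.

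The main argument is in \S\ref{s:num}, where we also compare it with earlier
proofs. We apply it to distributions in \S\ref{s:eut} and to quantile functions
in \S\ref{s:dut}. The consequences that \cite{DR} draws from these theorems,
such as those for risk aversion and for random vectors, are not repeated here.

\section{Numerical Representation on a Convex Prospect Space}
\label{s:num}

\subsection{The Cone of Improvements}

Let $\Xf$ be a nonempty convex subset of a real vector space, and let $\succeq$
be a \emph{total preorder} on $\Xf$, that is, a complete and transitive
relation. Its strict part is denoted by $\succ$ and its symmetric part by
$\sim$. We call $U:\Xf\to\R$ a \emph{numerical representation} of $\succeq$ if
$x\succ y$ is equivalent to $U(x)>U(y)$. The two axioms have the same form as
in \cite{DR}; in particular, they mention strict preference only.
\begin{description}
\item[\emph{Independence Axiom:}] If $x\succ y$, then
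$\alpha x+(1-\alpha)z\succ\alpha y+(1-\alpha)z$ for all $z\in\Xf$ and
$\alpha\in(0,1)$.
\item[\emph{Archimedean Axiom:}] If $x\succ y\succ z$, then
$\alpha x+(1-\alpha)z\succ y\succ\beta x+(1-\beta)z$ for some
$\alpha,\beta\in(0,1)$.
\end{description}
Taking $z=x$ and $z=y$ in the first axiom, we see that
\begin{equation}
\label{between}
x\succ y\;\Longrightarrow\; x\succ\alpha x+(1-\alpha)y\succ y,
\quad\forall\,\alpha\in(0,1).
\end{equation}
Define
\[
\Y=\{\lambda(x-y):\lambda>0,\ x,y\in\Xf\},\qquad
C=\{\lambda(x-y):\lambda>0,\ x\succ y\}.
\]
As $\Xf-\Xf$ is convex and symmetric, $\Y$ is a vector space. Clearly,
$0\notin C$. If $x\succ y$ and $x'\succ y'$, then independence gives
\[
\alpha x+(1-\alpha)x'\succ\alpha y+(1-\alpha)x'\succ\alpha y+(1-\alpha)y',
\quad\forall\,\alpha\in(0,1).
\]
Hence $C$ is a convex cone: it is closed under addition and under
multiplication by positive numbers.

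\begin{lemma}
\label{l:line}
Suppose the total preorder $\succeq$ satisfies the independence and Archimedean
axioms. Then $C+\R c=\Y$ for every $c\in C$.
\end{lemma}
\begin{proof}
We may assume that $c=x-y$ with $x\succ y$. Using \eqref{between} twice, choose
$p$ and $q$ on the segment joining $x$ and $y$ so that
$x\succ p\succ q\succ y$. Write $\equiv$ for equality modulo $\R c$; thus
$x\equiv p\equiv q\equiv y$. Let $z\in\Xf$.

If $z\succ q$, the Archimedean axiom for $z\succ q\succ y$ provides
$r=\beta z+(1-\beta)y$ with $q\succ r$. Then $C$ contains
\[
z-q\equiv z-y\qquad\text{and}\qquad q-r\equiv-\beta(z-y).
\]
Otherwise $x\succ p\succ z$, and the axiom provides $r=\alpha x+(1-\alpha)z$
with $r\succ p$. Then $C$ contains
\[
r-p\equiv(1-\alpha)(z-y)\qquad\text{and}\qquad p-z\equiv-(z-y).
\]
Thus the convex cone $C+\R c$ contains $\pm(z-y)$ for every $z\in\Xf$, and
these vectors span~$\Y$.
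\end{proof}

\subsection{Affine Numerical Representation}

We can now prove the main theorem.

\begin{theorem}
\label{t:main}
Suppose the total preorder $\succeq$ on $\Xf$ satisfies the independence and
Archimedean axioms. Then there is a linear functional $L$ on $\Y$ such that
\[
x\succ y\iff L(x-y)>0,\quad\forall\,x,y\in\Xf.
\]
Consequently, for any $x_0\in\Xf$, the functional $U(x)=L(x-x_0)$ is an affine
numerical representation of~$\succeq$.
\end{theorem}
\begin{proof}
If $C$ is empty, take $L=0$. Otherwise, fix $a\succ b$, put $e=a-b$, and define
\begin{equation}
\label{L}
L(v)=\sup\,\{t\in\R: v-te\in C\},\quad v\in\Y.
\end{equation}
Lemma \ref{l:line} gives $L(v)>-\infty$. Since $C$ is a convex cone containing
$e$ but not $0$, we have $L(0)=0$ and, for $\lambda>0$ and $t\in\R$,
\[
L(v+v')\ge L(v)+L(v'),\qquad L(\lambda v)=\lambda L(v),\qquad L(v+te)=L(v)+t.
\]
In particular, $L(v)+L(-v)\le0$, and so $L$ is finite. Also, $L\ge0$ on $C$.

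\smallskip\noindent
\emph{Step 1: If $x\succeq y$, then $L(x-y)\ge0$.}
Only the case $x\sim y$ needs proof. Then $a\succ x$ or $y\succ b$; put
$d=a-x$ or $d=y-b$, respectively. For all $\varepsilon\in(0,1)$, relation
\eqref{between} gives $x+\varepsilon d\succ x\sim y$ in the first case, and
$x\sim y\succ y-\varepsilon d$ in the second. Either way,
$x-y+\varepsilon d\in C$, whence
\[
L(x-y)\ge L(x-y+\varepsilon d)+\varepsilon L(-d)\ge\varepsilon L(-d).
\]
It remains to let $\varepsilon\downarrow0$.

\smallskip\noindent
\emph{Step 2: $L$ is linear.}
Given $v\in\Y$, put $h=v-\frac12\big[L(v)-L(-v)\big]e$. Then
\[
L(h)=L(-h)=\tfrac12\big[L(v)+L(-v)\big]\le0.
\]
On the other hand, $h=\lambda(x-y)$ with $\lambda>0$ and $x,y\in\Xf$. As
$x\succeq y$ or $y\succeq x$, Step~1 shows that $L(h)\ge0$ or $L(-h)\ge0$.
Therefore $L(-v)=-L(v)$. An odd, superadditive, and positively homogeneous
functional is linear.

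\smallskip\noindent
\emph{Step 3: If $x\succ y$, then $L(x-y)>0$.}
If $L(c)=0$ for some $c\in C$, then the linear functional $L$ is nonnegative on
$C+\R c=\Y$. This contradicts $L(-e)=-1$.

\smallskip
Finally, if $x\succ y$ fails, then $y\succeq x$, and $L(x-y)\le0$ by Steps 1
and~2.
\end{proof}

\begin{remark}
The textbook proof (see \cite{Jensen}, \cite[Thm.~8.4]{Fishburn}, and
\cite[Thm.~2.21]{FS}) first shows that every prospect between $a$ and $b$ is
indifferent to exactly one mixture of $a$ and $b$, and that indifferent
prospects can replace each other in mixtures. It then verifies affinity on each
preference interval and patches the intervals together. None of these stages
occurs above. We never have to produce an indifferent pair, and \eqref{L} is
global from the start.

The proof in \cite{DR} uses the same cone $C$. It needs convexity of
indifference sets, a perturbation lemma, a computation of the algebraic
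interior of $C$, and the separation theorem in an arbitrary vector space, which
rests on Zorn's lemma. It ends with the implication
$x\succ y\Rightarrow U(x)>U(y)$. The converse implication, that is, equality of
$U$ on indifferent prospects, is included in our argument. Short proofs are also
known for linear representations on a whole vector space under topological
assumptions \cite{Trockel,NT}; such assumptions are not available in
Theorem~\ref{t:main}.
\end{remark}

\begin{remark}
Several ingredients are borrowed. Cones of preference differences go back to
\cite{Hausner,Aumann}. Lemma \ref{l:line} is a reformulation of the property,
proved in \cite{DR}, that $C$ equals its algebraic interior; under a stronger
independence axiom, a similar statement appears in \cite[\S3.1]{MMT}. Up to
signs, \eqref{L} is the Gerstewitz functional of vector optimization
\cite{GW,Weidner}. Breaking a tie by mixing with a third prospect, as in
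Step~1, is a device of the textbook proof. What we have not found elsewhere is
the proof of Lemma \ref{l:line} by reduction modulo a line, and the direct
passage from this lemma to the theorem.
\end{remark}

\subsection{Continuity}

Suppose $\Xf$ carries a topology in which the maps
$\alpha\mapsto\alpha x+(1-\alpha)y$ are continuous on $[0,1]$. All topologies
used below have this property. The preorder is \emph{continuous} if all its
contour sets $\{x:x\succeq y\}$ and $\{x:y\succeq x\}$ are closed. The following
consequence is standard, and its proof is the one given in \cite{DR}.

\begin{corollary}
\label{c:cont}
Suppose the total preorder $\succeq$ on $\Xf$ is continuous and satisfies the
independence axiom. Then it satisfies the Archimedean axiom, and the functional
$U$ of Theorem \ref{t:main} is continuous.
\end{corollary}
\begin{proof}
If $x\succ y\succ z$, then $\{x':x'\succ y\}$ and $\{x':y\succ x'\}$ are open
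neighborhoods of $x$ and $z$. Each therefore meets the open segment joining $x$
and $z$, which is the Archimedean axiom. As $U(\Xf)$ is an interval, each of the
sets $\{U\ge t\}$ and $\{U\le t\}$ is empty, or equal to $\Xf$, or a contour
set. All of them are closed.
\end{proof}

\section{Expected Utility Theory}
\label{s:eut}

\subsection{Distributions as Prospects}

Let $\Sc$ be a Polish space. Denote by $\Pc(\Sc)$ the set of Borel probability
measures on $\Sc$, by $\M(\Sc)$ the space of finite signed Borel measures, and
by $\delta_z$ the unit mass at $z$. We first recover \cite[Thm.~3.4]{DR}.

\begin{corollary}
Suppose the total preorder $\succeq$ on $\Pc(\Sc)$ satisfies the independence
and Archimedean axioms. Then it has a numerical representation that extends to
a linear functional on $\M(\Sc)$.
\end{corollary}
\begin{proof}
For $\Xf=\Pc(\Sc)$, the Jordan decomposition gives
$\Y=\{\mu\in\M(\Sc):\mu(\Sc)=0\}$. Take $L$ from Theorem \ref{t:main}, fix
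$s\in\Sc$, and set $U(\mu)=L\big(\mu-\mu(\Sc)\delta_s\big)$.
\end{proof}

\subsection{Integral Representation}

We treat bounded and unbounded utility functions together. Let
$\psi:\Sc\to[1,\infty)$ be continuous. Let $\Cb^\psi(\Sc)$ consist of the
continuous functions $f$ for which $f/\psi$ is bounded, and let $\Pc^\psi(\Sc)$
consist of the probability measures under which $\psi$ is integrable. We equip
$\Pc^\psi(\Sc)$ with the $\psi$-weak topology, in which $\mu_n\to\mu$ means that
$\int f\,d\mu_n\to\int f\,d\mu$ for all $f\in\Cb^\psi(\Sc)$. The next result is
\cite[Thm.~3.6]{DR}, and its case $\psi\equiv1$ is \cite[Thm.~3.5]{DR}.

\begin{theorem}
\label{t:eu}
Suppose the total preorder $\succeq$ on $\Pc^\psi(\Sc)$ is continuous and
satisfies the independence axiom. Then, for some $u\in\Cb^\psi(\Sc)$, it has the
numerical representation
\begin{equation}
\label{eu}
U(\mu)=\int_{\Sc}u(z)\,\mu(dz).
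\end{equation}
\end{theorem}
\begin{proof}
Let $U$ be the continuous affine representation of Corollary \ref{c:cont}. The
function $u(z)=U(\delta_z)$ is continuous, because $z\mapsto\delta_z$ is. By
affinity, \eqref{eu} holds for measures with finite support. Fix a dense
sequence $s_1,s_2,\dots$ in $\Sc$.

Suppose $u/\psi$ is unbounded. Choose $z_n$ with $|u(z_n)|\ge n\psi(z_n)$ and
put $t_n=1/|u(z_n)|$. Since $t_n\le t_n\psi(z_n)\le1/n$, the measures
$\nu_n=(1-t_n)\delta_{s_1}+t_n\delta_{z_n}$ converge to $\delta_{s_1}$. However,
$|U(\nu_n)-(1-t_n)U(\delta_{s_1})|=1$, which contradicts the continuity of $U$.
Hence $u\in\Cb^\psi(\Sc)$.

For $z\in\Sc$, consider those of the points $s_1,\dots,s_n$ that satisfy
$\psi(s_i)<\psi(z)+\psi(s_1)$, and let $T_n(z)$ be the one nearest to $z$, with
ties resolved by the smallest index. The inequality holds at $s_1$ and
throughout a neighborhood of $z$. Thus $T_n$ is a well-defined Borel map with
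finitely many values, $T_n(z)\to z$, and $\psi\circ T_n\le\psi+\psi(s_1)$. For
any $\mu\in\Pc^\psi(\Sc)$, dominated convergence shows that the measures
$\mu_n=\mu\circ T_n^{-1}$ converge to $\mu$. They have finite support, and so
\[
U(\mu)=\lim_{n\to\infty}U(\mu_n)=\lim_{n\to\infty}\int_{\Sc}u\,d\mu_n
=\int_{\Sc}u\,d\mu.\qedhere
\]
\end{proof}

\begin{remark}
Reading $u$ off the point masses and approximating by discrete measures is the
classical method; see \cite{Grandmont} and \cite[Thms.~2.28 and 2.30]{FS}.
Another short treatment of unbounded utility is given in \cite{DK}. By staying
within the probability measures, one avoids both Prohorov's theorem and Banach's
theorem on weakly$^\star$ continuous functionals, which are used in \cite{DR}.
\end{remark}

\section{Dual Utility Theory}
\label{s:dut}

\subsection{Quantile Functions as Prospects}

Let $\Q$ be the convex cone of nondecreasing, left-continuous real functions on
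$(0,1)$. For $\Xf=\Q$, the axioms of \S\ref{s:num} are the \emph{dual}
independence and Archimedean axioms, and $\Y=\Q-\Q$ is the linear span of $\Q$.
Theorem \ref{t:main} with $x_0=0$ is therefore exactly \cite[Thm.~4.3]{DR}.

\begin{corollary}
Suppose the total preorder $\succeq$ on $\Q$ satisfies the dual independence and
Archimedean axioms. Then it has a numerical representation that extends to a
linear functional on $\Q-\Q$.
\end{corollary}

\subsection{Integral Representations}

Let $\Qb$ be the set of bounded elements of $\Q$, extended to $(0,1]$ by
left-continuity. A preorder on $\Qb$ is \emph{monotonic} if
$\varPhi\ge\varPsi$ implies $\varPhi\succeq\varPsi$. For $\varPhi\in\Qb$ and
$t\in\R$, the set $\{p:\varPhi(p)\le t\}$ is an interval $(0,F(t)]$, possibly
empty. This defines the distribution function $F$ associated with $\varPhi$.

Let $\varSigma$ be the algebra of finite unions of intervals
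$(p,q]\subseteq(0,1]$, and let $B$ be the space of uniform limits of
$\varSigma$-simple functions, with the supremum norm. Given a finite,
nonnegative, finitely additive measure $\mu$ on $\varSigma$, the integral of a
simple function $f$ is a finite sum, and $|\int f\,d\mu|\le\mu((0,1])\,\|f\|$.
The integral on $B$ is, by definition, its continuous linear extension.

The following theorem contains \cite[Thms.~4.5--4.7 and 4.10]{DR}.

\begin{theorem}
\label{t:dual}
Suppose the total preorder $\succeq$ on $\Qb$ is monotonic and satisfies the
dual independence axiom. Suppose also that it is continuous in the uniform
topology, or in the $\Lc_1$-topology, or merely Archimedean. Then it has a
numerical representation $U$ with the following properties.
\begin{enumerate}
\item[\textup{(i)}] There is a finite, nonnegative, finitely additive measure
$\mu$ on $\varSigma$ such that $U(\varPhi)=\int\varPhi\,d\mu$. In particular,
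$U$ extends to a continuous linear functional on~$B$.
\item[\textup{(ii)}] For the nondecreasing function $w(p)=\mu((0,p])$,
$p\in[0,1]$, we have
\begin{equation}
\label{choquet}
U(\varPhi)=-\int_{-\infty}^0w\big(F(t)\big)\,dt
+\int_0^\infty\big[w(1)-w\big(F(t)\big)\big]\,dt.
\end{equation}
Here $w(0)=0$, and $w(1)=1$ unless all prospects are indifferent.
\item[\textup{(iii)}] If $\succeq$ is continuous in the $\Lc_1$-topology, then
$w$ is continuous on $[0,1]$ and $U(\varPhi)=\int_0^1\varPhi(p)\,dw(p)$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Corollary \ref{c:cont}, the Archimedean axiom holds in all cases. Theorem
\ref{t:main} gives a linear functional $L$ on $\Y=\Qb-\Qb$ whose restriction $U$
to $\Qb$ represents $\succeq$. By monotonicity, $L(\varPhi-\varPsi)\ge0$
whenever $\varPhi-\varPsi\ge0$. Hence $|L(v)|\le L(\1)\|v\|$ on $\Y$. Either
$L=0$, and all prospects are indifferent, or we may rescale $L$ so that
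$L(\1)=1$.

The space $\Y$ contains the functions $\1_{(p,q]}=\1_{(p,1]}-\1_{(q,1]}$. We can
thus define a nonnegative, finitely additive measure by $\mu(A)=L(\1_A)$,
$A\in\varSigma$. Given $\varPhi\in\Qb$ and an integer $N>\|\varPhi\|$, round
$\varPhi$ upward to a multiple of $1/n$:
\[
\varPhi_n=\frac{\lceil n\varPhi\rceil}{n}
=N\1-\frac1n\sum_{k=-nN}^{nN-1}\1_{(0,F(k/n)]}.
\]
Then $\|\varPhi_n-\varPhi\|\le1/n$, so $\varPhi\in B$ and
$L(\varPhi_n)\to U(\varPhi)$. By linearity,
\begin{equation}
\label{sum}
L(\varPhi_n)=\int\varPhi_n\,d\mu
=Nw(1)-\frac1n\sum_{k=-nN}^{nN-1}w\big(F(k/n)\big).
\end{equation}
Letting $n\to\infty$ in the first equality proves (i). The last term is a
Riemann sum of the monotone function $w\circ F$. The right-hand side therefore
tends to $Nw(1)-\int_{-N}^Nw(F(t))\,dt$. This is \eqref{choquet}, because $F=0$
on $(-\infty,-N]$ and $F=1$ on $[N,\infty)$.

Under the assumption of (iii), $U$ is $\Lc_1$-continuous by Corollary
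\ref{c:cont}. So is the map $p\mapsto\1_{(p,1]}$ from $[0,1]$ to $\Qb$, and thus
$w(p)=U(\1)-U(\1_{(p,1]})$ is continuous. The right-hand side of \eqref{sum} is
then the Stieltjes integral $\int_0^1\varPhi_n\,dw$, which converges to
$\int_0^1\varPhi\,dw$.
\end{proof}

\begin{remark}
Formula \eqref{choquet} is of the type found by Schmeidler \cite{Schmeidler} and
Yaari \cite{Yaari}. The passage from step functions to bounded functions by
monotonicity is also used in \cite{Schmeidler}. The exception in (ii) is
necessary, and it has to be understood in \cite[Thm.~4.10]{DR} as well: if
$w(0)=0$ and $w(1)=1$, then \eqref{choquet} ranks the constant $1$ strictly
above the constant~$0$.
\end{remark}

\end{document}
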